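\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainagain}{Theorem~\ref{th:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\Exp}[1]{\mathrm{exp}(#1)}
\newcommand{\mainstatement}{%
  Let $\epsilon>0$ be a constant, let $T\in\Sigma^{r\times c}$ be represented
  by a 2D SLP of size $g$, and let $n=\max(r,c)$. Then $T$ can be stored in
  $\bigO(g\log^{\epsilon}n)$ space, and hence in $\bigO(g\log^{2+\epsilon}n)$
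  space, so that any entry $T[i,j]$ can be read in
  $\bigO(\frac{\log n}{\log\log n})$ worst-case time.}

\title{A Short Proof of Optimal Random Access\\ for 2D Compressed Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A 2D grammar can describe a matrix exponentially larger than itself, but
  reading one entry by following the rules may take time linear in the size
  $g$ of the grammar. De and Kempa proved that $\bigO(g\log^{2+\epsilon}n)$
  space suffices to read any entry in the optimal time
  $\bigO(\log n/\log\log n)$, where $n$ is the longer side of the matrix.
  Boneh, Gabory, Gawrychowski, and G\'orkiewicz lowered the space to
  $\bigO(g\log^{\epsilon}n)$ using a general circuit balancing theorem and
  fusion trees.

  We give a short direct proof of both bounds. It rests on two counting facts:
  \begin{itemize}
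  \item Round the height, width, and number of occurrences of each nonterminal
    down to powers of $\tau$. Unfolding the grammar wherever the rounded values
    stay the same creates fewer than $\tau$ copies of each nonterminal.
  \item A grid cell meets at most four disjoint rectangles that are at least
    as tall and as wide as the cell.
  \end{itemize}
  The data structure is one array and one static hash table. For the bound of
  De and Kempa, even hashing can be avoided, and the proof then uses no outside
  result.
\end{abstract}

\section{Introduction}\label{sec:intro}

How quickly can we read one entry of a matrix that is kept in compressed form?
We study this \emph{random access} problem for a matrix
$T\in\Sigma^{r\times c}$ described by a two-dimensional straight-line program
(2D SLP) of size $g$. Let $n=\max(r,c)$. Already for $r=1$, structures of
$g\log^{\bigO(1)}n$ words of $\Theta(\log n)$ bits need
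$\Omega(\log n/\log\log n)$ query time in the worst case~\cite{VY13}.
Carfagna et al.~\cite{CMRSU26} achieved $\bigO(\log n)$ time in $\bigO(g)$
space. We know of two proofs that the lower bound can be matched in 2D:
\begin{itemize}
\item De and Kempa~\cite[Theorem~1.1]{DK26} gave the first one, with
  $\bigO(g\log^{2+\epsilon}n)$ space. They store \emph{bookmarks} for blocks at
  each of the four corners of each nonterminal, at every pair of scales. A
  query moves between corners, and a case analysis shows that each move shrinks
  one distance to the boundary without increasing the other.
\item Boneh et al.~\cite{BGGG26} obtained $\bigO(g\log^{\epsilon}n)$ space.
  They extend 2D SLPs with \emph{holes}, reduce the depth to $\bigO(\log n)$
  using the general balancing theorem of Ganardi, Je\.z, and
  Lohrey~\cite{GJL21}, and cross $\Theta(\log\log n)$ levels at a time using
  fusion trees~\cite{FW93}. Most of the work lies in the balancing theorem. Its
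  proof needs a path decomposition, a weight-balanced grammar for all suffixes
  of a string, and a transfer from tree grammars to circuits over an algebra.
\end{itemize}
This leaves the following question:
\begin{center}
  \emph{Is there a direct argument for optimal random access that needs neither
  bookmarks nor balancing?}
\end{center}

\paragraph{Our Results}

We give such an argument. For every $t\in[2\dd n]$, it yields $\bigO(gt)$ space
and $\bigO(\log_t n)$ query time; the trade-off in~\cite{DK26} uses
$\bigO(gt^2\log_t^2 n)$ space for the same time. In particular, we obtain the
main theorem of~\cite{DK26} in the stronger form due to~\cite{BGGG26}.

\begin{theorem}\label{th:main}
  \mainstatement
\end{theorem}

The statement is known, and our contribution is the proof. It consists of one
short induction, two elementary facts about rectangles, and a telescoping sum.
The only result it imports is static perfect hashing, which can be dropped while
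staying within the space bound of~\cite{DK26} (Remark~\ref{rm:no-hashing}). The
conditional lower bounds of~\cite{DK26} are separate results that we do not
revisit.

\paragraph{Related Work}

We borrow three ideas. First, classifying nonterminals by the rounded logarithms
of both their size and their number of occurrences is the idea of the
\emph{symmetric centroid decomposition}~\cite[Lemma~2.1]{GJL21}. There the base
is two, and the classes form disjoint paths. We use a large base and round the
height and width separately. The classes are then no longer paths, but we show
that they can be unfolded cheaply. Second, paying for a slow search with a large
drop in size, so that the costs telescope, is the accounting of Bille et
al.~\cite{BLRSSW15}. Third, filing each object in a grid that matches its own
size is a standard method for point location among fat objects; see,
e.g.,~\cite{Ove92,IL00}. We prove what we need from each of these ideas.

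For 1D strings, Duyster and Kociumaka~\cite{DuK26} obtain a sharper trade-off
than ours, using contracting grammars and fusion trees.

\paragraph{Organization of the Paper}

Section~\ref{sec:prelim} fixes the notation, Section~\ref{sec:overview}
motivates the construction, and Section~\ref{sec:access} contains the entire
proof. Appendix~\ref{sec:app} lists the query algorithm.

\section{Preliminaries}\label{sec:prelim}

\subsection{2D Strings}

A \emph{2D string} is a matrix over $\Sigma$, indexed by \emph{positions}
$z=(i,j)$ with $i,j\geq1$. We write $(u\dd v]=\{u+1,\dots,v\}$. A
\emph{rectangle} of height $h$, width $w$, and \emph{offset} $(u,v)$ is the set
of positions $(u\dd u+h]\times(v\dd v+w]$.

\subsection{2D Grammars}

A \emph{2D SLP} has a set $V$ of nonterminals and a start nonterminal $S$. Each
$X\in V$ has one rule, which defines a 2D string $\Exp{X}$ of height $h(X)$ and
width $w(X)$. Either $X$ is a \emph{literal} and $\Exp{X}$ is a single symbol,
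or the rule names two nonterminals $Y,Z$ and joins $\Exp{Y}$ and $\Exp{Z}$. They
are joined either one above the other, which requires equal widths, or side by
side, which requires equal heights. Such a rule gives two \emph{edges} $X\to Y$
and $X\to Z$, counted separately even if $Y=Z$. The edges must form an acyclic
graph. The SLP represents $T=\Exp{S}$. Its size $g$ is the total length of the
right-hand sides, so $|V|\leq g$.

The \emph{parse tree} of $X$ is the binary tree obtained from a root labeled $X$
by applying rules until all leaves are literals. Each node covers a rectangle of
$\Exp{X}$, which its children partition. If a node has label $Y$ and its
rectangle has offset $o$, then
\begin{equation}\label{eq:shift}
  \Exp{Y}[z]=\Exp{X}[z+o]\qquad\text{for every position $z$ of $\Exp{Y}$.}
\end{equation}

The \emph{multiplicity} $m(X)$ is the number of nodes labeled $X$ in the parse
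tree of $S$. We discard all nonterminals with $m(X)=0$, after which $|V|<2n^2$.
Nodes with the same label cover disjoint rectangles, so $1\leq m(X)\leq n^2$.
Grouping the nodes labeled $X$ by the edge that produced them gives
\begin{equation}\label{eq:mult}
  m(X)=\sum_{P\to X}m(P)\qquad\text{for every $X\neq S$.}
\end{equation}

\subsection{Model of Computation}

We use the word RAM with words of $\Omega(\log n)$ bits, assume that a symbol
fits in a word, and measure space in words. We also assume $n\geq4$.

\begin{theorem}[Fredman, Koml\'os, and Szemer\'edi~\cite{FKS84}]\label{th:fks}
  Any $N$ distinct keys of $\bigO(\log n)$ bits, each with $\bigO(1)$ words of
  data, can be stored in $\bigO(N)$ space so that, given a key, we can retrieve
  its data or report its absence in $\bigO(1)$ worst-case time.
\end{theorem}

\section{Technical Overview}\label{sec:overview}

\paragraph{Difficulty of Unfolding the Grammar}

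To answer a query in $\bigO(\log_\tau n)$ steps, we would like to jump straight
to the next node whose height or width, rounded down to a power of $\tau$, is
smaller. Unfolding every nonterminal up to such nodes is too expensive: on a
chain $X_k\to X_{k-1}A$, with $A$ a literal, it takes $\Theta(g^2)$ space. We
could unfold only the topmost nonterminals of each rounded size, and serve the
others from within them. This is still too expensive, because many topmost
nonterminals can share one long chain.

\paragraph{Our Approach}

Sharing raises multiplicity, and along a path in the parse tree the multiplicity
can grow by a factor of $\tau$ only $\bigO(\log_\tau n)$ times. We can therefore
afford to stop unfolding also when the rounded multiplicity changes. This alone
brings the total size down to $\bigO(g\tau)$.

Each unfolding cuts a matrix into rectangular \emph{tiles}, and a query must
find the tile containing a given position. If we knew the rounded dimensions of
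that tile, one lookup in a grid with those dimensions would find it. So we try
the possible dimensions, from large to small. Every failed round shows that the
tile is smaller by another factor of $\tau$, and this progress pays for the
round.

\section{Random Access using Tiles in Optimal Time}\label{sec:access}

Throughout this section, we fix a 2D SLP as in Theorem~\ref{th:main} and a power
of two $\tau\geq2$.

\subsection{Preliminaries}

\begin{definition}[Shape and level]\label{def:level}
  The \emph{shape} of a rectangle of height $h$ and width $w$ is
  $(\lfloor\log_\tau h\rfloor,\lfloor\log_\tau w\rfloor)$. For $X\in V$, let
  \[
    p(X)=\lfloor\log_\tau h(X)\rfloor,\qquad
    q(X)=\lfloor\log_\tau w(X)\rfloor,\qquad
    s(X)=\lfloor\log_\tau m(X)\rfloor.
  \]
  The \emph{level} of $X$, and of any node labeled $X$, is
  $\ell(X)=p(X)+q(X)-s(X)$. Note that $|\ell(X)|\leq2\log_\tau n$.
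\end{definition}

Along an edge, the height and width do not increase, and by~\eqref{eq:mult} the
multiplicity does not decrease. This gives the following.

\begin{observation}\label{ob:monotone}
  If $Y$ occurs in the parse tree of $X$, then $p(X)-p(Y)$, $q(X)-q(Y)$, and
  $s(Y)-s(X)$ are nonnegative and sum to $\ell(X)-\ell(Y)$. In particular, all
  three are zero if $\ell(X)=\ell(Y)$.
\end{observation}

\begin{definition}[Hosts, tiles, and copies]\label{def:host}
  An edge $P\to X$ is \emph{flat} if $\ell(P)=\ell(X)$. A \emph{host} is a
  nonterminal with no incoming flat edge. The \emph{unfolding} of a host $H$ is
  the top part of its parse tree obtained by starting at the root and expanding
  exactly the non-literal nodes of level $\ell(H)$.
  \begin{itemize}
  \item A \emph{tile} of $H$ is a leaf of its unfolding.
  \item A \emph{copy} of $X\in V$ is a node labeled $X$ in the unfolding of any
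    host of level $\ell(X)$.
  \end{itemize}
\end{definition}

We identify a tile with the rectangle it covers. The tiles of $H$ partition the
positions of $\Exp{H}$, and each of them is a literal or has level below
$\ell(H)$.

\begin{lemma}\label{lm:copies}
  Every nonterminal has at least one and fewer than $\tau$ copies. Consequently,
  all hosts together have at most $2g\tau$ tiles.
\end{lemma}
\begin{proof}
  Let $k(X)$ be the number of copies of $X$. Since $m(X)<\tau^{s(X)+1}$, it
  suffices to prove $1\leq k(X)\leq m(X)/\tau^{s(X)}$. We use induction in
  topological order, starting from $S$.

  The non-root copies of $X$ correspond one-to-one to pairs consisting of a flat
  edge $P\to X$ and a copy of $P$. If $X$ is a host, its only copy is thus the
  root of its own unfolding, and $k(X)=1\leq m(X)/\tau^{s(X)}$. Otherwise, no
  copy of $X$ is a root, and there is at least one flat edge $P\to X$. Each such
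  edge has $s(P)=s(X)$ by Observation~\ref{ob:monotone}. By induction
  and~\eqref{eq:mult},
  \[
    1\;\leq\;k(X)\;=\sum_{\text{flat }P\to X}k(P)
      \;\leq\sum_{\text{flat }P\to X}\frac{m(P)}{\tau^{s(X)}}
      \;\leq\;\frac{m(X)}{\tau^{s(X)}}.
  \]
  For the second claim, charge each tile to its parent, or to itself if it is a
  root. Only copies are charged, each at most twice.
\end{proof}

\begin{lemma}\label{lm:shape}
  A tile of $H$ with label $Y$ has shape $(p(H)-d,\,q(H))$ or $(p(H),\,q(H)-d)$
  for some integer $d$ with $0\leq d\leq\ell(H)-\ell(Y)$.
\end{lemma}
\begin{proof}
  If the tile is the root, take $d=0$. Otherwise its parent has level $\ell(H)$,
  and hence shape $(p(H),q(H))$ by Observation~\ref{ob:monotone}. The tile has
  the same width or the same height as its parent, so at most one coordinate of
  the shape changes. By the same observation, that coordinate drops by at most
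  $\ell(H)-\ell(Y)$.
\end{proof}

For integers $a,b\geq0$, an \emph{$(a,b)$-cell} is a rectangle
$(x\tau^a\dd(x+1)\tau^a]\times(y\tau^b\dd(y+1)\tau^b]$ with integers $x,y\geq0$.
The one containing $(i,j)$ has $x=\lfloor(i-1)/\tau^a\rfloor$ and
$y=\lfloor(j-1)/\tau^b\rfloor$, which we compute in $\bigO(1)$ time by shifts.

\begin{lemma}\label{lm:cells}
  A tile of shape $(a,b)$ meets at most $(\tau+1)^2$ of the $(a,b)$-cells. An
  $(a,b)$-cell meets at most four tiles of shape $(a,b)$ of any one host.
\end{lemma}
\begin{proof}
  Each side of such a tile is at least as long as the corresponding side of a
  cell, and less than $\tau$ times as long. The upper bound gives the first
  claim. For the second, note that an interval $I$ meeting an interval $J$ with
  $|J|\leq|I|$ contains the first or the last element of $J$. Applying this to
  rows and to columns, a tile that meets the cell contains one of the cell's
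  corner positions. There are at most four of these, and the tiles of one host
  are disjoint.
\end{proof}

\subsection{The Data Structure}\label{sec:structure}

\paragraph{Definitions}

For every $X\in V$, choose one copy of $X$ (Lemma~\ref{lm:copies}). Let $H_X$ be
the host whose unfolding contains it, and let $o_X$ be its offset in
$\Exp{H_X}$. Note that $\ell(H_X)=\ell(X)$.

For a host $H$ and an $(a,b)$-cell $C$, let $D[H,C]$ be the list of those tiles
of $H$ that have shape $(a,b)$ and meet $C$. A tile is recorded as its label and
its rectangle. By Lemma~\ref{lm:cells}, each list takes $\bigO(1)$ words.

\paragraph{Components}

We store two things:
\begin{enumerate}
\item An array that holds, for every $X\in V$, the values $p(X)$, $q(X)$, $H_X$,
  and $o_X$, as well as the symbol of $X$ if it is a literal. It takes
  $\bigO(g)$ space.
\item A hash table (Theorem~\ref{th:fks}) with all nonempty lists $D[H,C]$,
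  keyed by the $\bigO(\log n)$-bit tuples $(H,a,b,x,y)$. By
  Lemmas~\ref{lm:copies} and~\ref{lm:cells}, there are at most
  $2g\tau(\tau+1)^2$ such lists.
\end{enumerate}
The total space is $\bigO(g\tau^3)$.

\subsection{Implementation of Queries}

\begin{proposition}\label{pr:query}
  The structure of Section~\ref{sec:structure} returns any entry $T[i,j]$ in
  $\bigO(1+\log_\tau n)$ time.
\end{proposition}
\begin{proof}
  We maintain a nonterminal $X$ and a position $z$ with $\Exp{X}[z]=T[i,j]$,
  starting from $X=S$ and $z=(i,j)$. Once $X$ is a literal, we return its
  symbol. Until then, we repeat three steps:
  \begin{enumerate}
  \item Set $H\gets H_X$ and $z\gets z+o_X$.
  \item For $d=0,1,2,\dots$, scan $D[H,C]$ for the $(p(H)-d,\,q(H))$-cell and
    the $(p(H),\,q(H)-d)$-cell $C$ containing $z$, skipping a pair with a
    negative entry. Stop on finding a tile that contains $z$.
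  \item If this tile has label $Y$ and offset $o$, set $X\gets Y$ and
    $z\gets z-o$.
  \end{enumerate}
  Exactly one tile of $H$ contains $z$. If its shape is $(a,b)$, then it is
  listed under the $(a,b)$-cell containing $z$. By Lemma~\ref{lm:shape}, Step~2
  therefore stops with $d\leq\ell(H)-\ell(Y)=\ell(X)-\ell(Y)$. Two applications
  of~\eqref{eq:shift} show that the invariant is preserved.

  Each value of $d$ takes $\bigO(1)$ time, so an iteration leading from $X$ to
  $Y$ costs $\bigO(1+\ell(X)-\ell(Y))$. The level never rises, and it drops in
  every iteration except possibly the last, since a non-literal tile of $H$ has
  level below $\ell(H)$. The drops sum to at most $4\log_\tau n$, so the total
  time is $\bigO(1+\log_\tau n)$.
\end{proof}

\begin{mainagain}
  \mainstatement
\end{mainagain}
\begin{proof}
  Given $t\geq2$, let $\tau$ be the smallest power of two with $\tau^3\geq t$.
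  Then $\tau^3<8t$, so the structure takes $\bigO(gt)$ space. By
  Proposition~\ref{pr:query}, a query takes $\bigO(1+\log_t n)$ time. Now take
  $t=\max(2,\log^{\epsilon}n)$.
\end{proof}

\begin{remark}\label{rm:no-hashing}
  The space bound of~\cite{DK26} does not need Theorem~\ref{th:fks}. Fix a host
  $H$. Under inclusion, the $(p(H)-d,\,q(H))$-cells for $d=0,\dots,p(H)$ form
  $\tau$-ary trees, of which at most $\tau^2$ meet $\Exp{H}$. The same holds for
  the $(p(H),\,q(H)-d)$-cells. Step~2 walks down one tree of each kind from its
  root. We may thus replace the hash table with these trees. Keep the roots in
  two $\tau\times\tau$ arrays per host, and store only the cells with nonempty
  lists and their ancestors, each with an array of $\tau$ child pointers. A
  missing cell stands for an empty list. The query time is unchanged, and the
  space becomes $\bigO(g\tau^4\log n)$. For $\tau=\Theta(\log^{\epsilon/4}n)$,
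  this is $\bigO(g\log^{1+\epsilon}n)$.
\end{remark}

\appendix

\section{Pseudo-code for Section~\ref{sec:access}}\label{sec:app}

\begin{algorithm}[H]
  \DontPrintSemicolon
  \caption{\texttt{Access}$(i,j)$}
  $(X,z)\gets(S,(i,j))$\;
  \While{$X$ is not a literal}{
    $(H,z,d)\gets(H_X,\,z+o_X,\,0)$\;
    \Repeat{some tile in $L$ contains $z$}{
      $C_1\gets$ the $(p(H)-d,\,q(H))$-cell containing $z$\;
      $C_2\gets$ the $(p(H),\,q(H)-d)$-cell containing $z$\;
      $L\gets D[H,C_1]\cup D[H,C_2]$
        \tcp*{undefined or absent lists are empty}
      $d\gets d+1$\;
    }
    $(Y,o)\gets$ the label and offset of that tile\;
    $(X,z)\gets(Y,\,z-o)$\;
  }
  \Return the symbol of $X$\;
\end{algorithm}

\end{document}
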